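\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newcommand{\mone}{m_{\tilde t_1}}
\newcommand{\mtwo}{m_{\tilde t_2}}
\newcommand{\tr}{\operatorname{tr}}

\title{\bf Precision Constraints on Stops That Hold for Any Mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Higgs couplings to gluons and photons constrain stops however they decay. But stop mixing can cancel the loop, so the limit on the heavier stop that holds for all mixing angles cannot rise above about 400 GeV at any precision. We prove that the oblique parameter $\hat T$ admits no such cancellation. At one loop it has a lower bound inversely proportional to the mean squared mass of the stops. The bound has an optimal constant and holds for arbitrary stop, sbottom and flavor mixing. A further bound, optimal to within 5\%, involves only soft terms that enter the electroweak fine-tuning. Present electroweak data are too imprecise for these bounds to improve today's limit. At the precision projected for FCC-ee, and with unmixed sbottoms, a null result would raise the limit for all stop mixing angles to 0.9--1.3 TeV, or 0.6--0.9 TeV if a running top mass is used. The bounds apply unchanged to Folded Supersymmetry.
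\end{abstract}

\section{Introduction}
\label{sec:intro}

Natural supersymmetry needs light stops. Direct searches for them depend on the decay mode, and can be weakened by $R$-parity violation or a stealth sector~\cite{RPV,Stealth}. Loop effects have no such dependence. Fan and Reece~\cite{FR} used the $hgg$ and $h\gamma\gamma$ couplings to exclude a region of the plane of physical stop masses for every mixing angle, finding that the heavier stop must lie above roughly 400 GeV. Better measurements of these couplings cannot raise that number. Mixing can cancel the stop loop exactly, and a spectrum as light as $(\mone,\mtwo)=(100,384)$ GeV survives at any precision. Fan, Reece and Wang~\cite{FRW} later found that electroweak observables also lose sensitivity near this ``blind spot.''

Our main result is a set of limits that hold for any mixing and keep growing as the precision improves. Define
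\begin{equation}\label{eq:K}
\delta=m_t^2-m_b^2-m_W^2|\cos2\beta|,\qquad K=\frac{G_F\,\delta^2}{8\sqrt2\,\pi^2},
\end{equation}
and order the stops so that $\mone\le\mtwo$. We prove that the one-loop squark contribution to $\hat T=\alpha T=\Delta\rho$ obeys
\begin{align}
\hat T&\ge\frac{9K}{8\,(\mone^2+2\mtwo^2-\delta)} &&\text{(any stop mixing, no other mixing)},\label{eq:R1}\\
\hat T&\ge\frac{3K}{(4k^2-1)\,\overline{m^2}} &&\text{(any squark mixing)},\label{eq:R2}\\
\hat T&\ge\frac{\kappa K}{a+m_t^2X^2/\delta},\quad \kappa=1-\Big(\frac{m_t^2}{4\delta}\Big)^3 &&\text{(any squark mixing)}.\label{eq:R3}
\end{align}
In eq.~\eqref{eq:R2}, $\tilde t_L$ is a superposition of $k$ mass eigenstates with mean squared mass $\overline{m^2}$. Ordinarily $k=2$. In eq.~\eqref{eq:R3}, $a$ is the $\tilde t_L$ diagonal entry of the mass-squared matrix, and $X$ is the generalization of $|X_t|$ to several flavors. The factor $\kappa$ exceeds 0.95 for $m_t\ge150$ GeV. No expansion in the Higgs vev or in mixing angles is made. The constants in eqs.~\eqref{eq:R1} and~\eqref{eq:R2} cannot be increased, and $\kappa$ cannot be replaced by any number above 1.

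The idea is that $\hat T$ is an integral over loop momentum of a square, namely the squared difference between the $\tilde t_L$ and $\tilde b_L$ propagators. Mixing can make this difference vanish at a few momenta. At large momentum, however, supersymmetry fixes it in terms of the top mass. Bounding $\hat T$ then becomes an extremal problem for rational functions with a prescribed tail.

An upper limit on $\hat T$ thus gives a minimum stop mass scale and a minimum tuning, without a parameter scan. The squark contribution does not depend on stop decays, on mixing among the CP-even Higgs bosons, or on whether the stops carry QCD color. We stress that the gain is in scope and in future reach. We do not obtain a stronger exclusion from existing data.

The one-loop formula for $\Delta\rho$ is classic~\cite{BM,DH}, and is known with flavor mixing~\cite{HHMP}. It was combined with Higgs observables in refs.~\cite{EGST,HLM,FRW,DEQY}. The degenerate-mass formula of ref.~\cite{HLM} already shows that $\hat T$ has no zero in that limit. Ref.~\cite{FRW} covers the blind spot using $b\to s\gamma$ and the $hb\bar b$ coupling, which bring in flavor and Higgs-sector parameters. Ref.~\cite{EMRZ} updates the Higgs limits and shows that models with several top partners can evade them. The closest recent work is that of Greljo, Stefanek and Valenti~\cite{GSV}, continued in ref.~\cite{GMSV}. They find a multi-TeV reach at FCC-ee on slices with $X_t$ or the mass splitting prescribed, neglecting sbottom mixing. They also observe that at fixed $X_t$ the $T$ constraint can be evaded only by decoupling a stop. Our inequalities make that observation quantitative and uniform over all soft terms. To our knowledge they are new.

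Section~\ref{sec:basic} reviews the limitation of the Higgs argument and sets up the extremal problem. Section~\ref{sec:bounds} proves the three bounds in turn and then evaluates them. Section~\ref{sec:folded} treats folded stops, and Section~\ref{sec:discussion} discusses caveats. The appendices derive the integral formula and show that eq.~\eqref{eq:R2} is optimal.

\section{Basic Idea}
\label{sec:basic}

We first fix notation. Allow any number of squark doublets, and any number of singlets of each charge. In a basis that keeps the doublets intact, the mass-squared matrices are
\begin{equation}
{\cal M}_u^2=\begin{pmatrix}L&B\\ B^\dagger&C\end{pmatrix},\qquad
{\cal M}_d^2=\begin{pmatrix}L-D&B'\\ B'^\dagger&C'\end{pmatrix},
\end{equation}
with the doublet block at the upper left. Both are positive definite. Soft masses respect $SU(2)_L$ and so drop out of $D$. With MSSM Yukawa couplings and $D$-terms,
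\[
D=m_um_u^\dagger-m_dm_d^\dagger+m_W^2\cos2\beta ,
\]
where $m_{u,d}$ are the quark mass matrices. We take $\tan\beta\ge1$. If $e$ is the unit vector along $\tilde t_L$, it follows that
\begin{equation}\label{eq:D}
D\ \ge\ m_t^2\,ee^\dagger-(m_t^2-\delta),\qquad 0<\delta\le m_t^2 .
\end{equation}
A matrix inequality means that the difference is positive semidefinite, and numbers stand for multiples of the identity. Apart from positivity and eq.~\eqref{eq:D}, all entries are arbitrary and may be complex. We define
\[
a=e^\dagger Le,\qquad b=\|B\|=m_tX,
\]
where $\|B\|$ is the largest singular value. For a single generation $L=a$, $B=m_tX_t$ and $D=\delta$.

The argument of ref.~\cite{FR} uses the low-energy theorem for the fractional shift of the $hgg$ coupling, without $D$-terms, together with the largest mixing that given eigenvalues allow:
\begin{equation}
r_G^{\tilde t}=\frac{m_t^2}{4}\,\frac{\mone^2+\mtwo^2-|X_t|^2}{\mone^2\mtwo^2},\qquad
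2m_t|X_t|\le \mtwo^2-\mone^2 .
\end{equation}
The shift of $h\gamma\gamma$ is proportional to $r_G^{\tilde t}$. Both shifts can be set to zero whenever
\begin{equation}\label{eq:ceiling}
(\mtwo^2-\mone^2)^2\ \ge\ 4m_t^2\,(\mone^2+\mtwo^2).
\end{equation}
This region meets the axis at $\mtwo=2m_t$, as noted in ref.~\cite{FR}. For $m_t=173$ GeV it contains the point $(100,384)$ GeV. One may regard the cancellation there as tuned, but agreement of these couplings with the Standard Model cannot exclude it.

Now consider $\hat T$. Let $s$ be the squared Euclidean loop momentum, and let $R_{u,d}(s)$ be the doublet blocks of the propagators $(s+{\cal M}^2_{u,d})^{-1}$. Appendix~\ref{app:square} rewrites the standard one-loop result as
\begin{equation}\label{eq:square}
\hat T=\frac{3K}{\delta^2}\int_0^\infty ds\,s^2\,\tr\big[(R_d-R_u)^2\big]
\ \ge\ \frac{3K}{\delta^2}\int_0^\infty ds\,s^2f(s)^2,
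\end{equation}
where $f=e^\dagger(R_d-R_u)e$. We claim no novelty for this rewriting. The sign of $\Delta\rho$ has been studied since ref.~\cite{EJV}, and a Euclidean propagator form for scalars appears, for example, in ref.~\cite{BKM}.

The function $f$ is rational, with simple poles at minus the squared masses. At large $|s|$ it behaves as $\delta_e/s^2$, where $\delta_e=e^\dagger De\ge\delta$. Hence
\begin{equation}\label{eq:f}
f(s)=\frac{\delta_e\,P(s)}{(s+x_1)\cdots(s+x_N)},
\end{equation}
where the $x_l$ are squared masses and $P$ is a real polynomial of degree $N-2$. Mixing changes the lower coefficients of $P$, but $P$ is always monic.

For any such $P$, and any positive $x_l$ with mean $\bar x$,
\begin{equation}\label{eq:lemma}
\int_0^\infty ds\,\frac{s^2P(s)^2}{\prod_l(s+x_l)^2}\ \ge\ \frac{1}{(N^2-1)\,\bar x}.
\end{equation}
The proof uses a standard orthogonal-polynomial method~\cite{Szego}. The arithmetic--geometric mean inequality gives $\prod_l(s+x_l)\le(s+\bar x)^N$. Put $t=s/(s+\bar x)$ and $g=sP(s)/(s+\bar x)^{N-1}$. Then $g$ is a polynomial in $t$ of degree at most $N-1$, with $g(0)=0$ and $g(1)=1$. Expand it in Legendre polynomials as $g=\sum_{n=0}^{N-1}c_n{\sf P}_n(2t-1)$. The integral in eq.~\eqref{eq:lemma} is at least
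\[
\frac1{\bar x}\int_0^1 g^2\,dt=\frac1{\bar x}\sum_n\frac{c_n^2}{2n+1}.
\]
The endpoint conditions say that the $c_n$ with even $n$ sum to $1/2$, and so do those with odd $n$. The sums of $2n+1$ over the two classes are $(N^2\pm N)/2$. Applying Cauchy--Schwarz to each class,
\[
\sum_n\frac{c_n^2}{2n+1}\ \ge\ \frac14\left(\frac{2}{N^2+N}+\frac{2}{N^2-N}\right)=\frac1{N^2-1}.
\]
This proves eq.~\eqref{eq:lemma}. Equality holds when all $x_l$ coincide and $c_n\propto2n+1$ within each class.

\subsection{Global Fits of Electroweak Data}
\label{sec:fit}

The only experimental input we need is an upper limit $\hat T_{\max}$, which defines a mass scale
\begin{equation}
M_*^2=K/\hat T_{\max}.
\end{equation}
We use $2\sigma$ limits with the other oblique parameters~\cite{PT,BPRS} left free, so nothing is assumed about their values.

The current fit gives $T=0.05\pm0.12$~\cite{Gfitter}, or $\hat T_{\max}\approx2\times10^{-3}$. For FCC-ee, Appendix B of ref.~\cite{GSV} gives a joint fit to $\hat S,\hat T,W,Y$. The error on $\hat T$ is $1.29\times10^{-5}$ in the theory-limited scenario S1, and $0.63\times10^{-5}$ in scenario S3, which has experimental errors only. Uncertainties in Standard Model inputs can degrade such projections. For example, omitting the $t\bar t$ threshold run can nearly halve the stop mass reach~\cite{GMSV}. We therefore also show $\hat T_{\max}=10^{-4}$ for illustration.

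\section{Bounds on Natural Stops}
\label{sec:bounds}

We begin with the setting of ref.~\cite{FR}, and then remove the restrictions on the squark sector.

\subsection{Case 1: Stop Mixing Only}
\label{sec:case1}

Without sbottom or flavor mixing, $\tilde b_L$ is a mass eigenstate with $m_{\tilde b}^2=a-\delta$. Then
\begin{equation}\label{eq:f3}
f(s)=\frac1{s+m_{\tilde b}^2}-\frac{s+C}{(s+a)(s+C)-b^2}
=\frac{\delta\,(s+C)-b^2}{(s+\mone^2)(s+\mtwo^2)(s+m_{\tilde b}^2)}.
\end{equation}
Eqs.~\eqref{eq:square} and~\eqref{eq:lemma} with $N=3$ give
\[
\hat T\ge\frac{9K}{8\,(\mone^2+\mtwo^2+m_{\tilde b}^2)}.
\]
A diagonal entry cannot exceed the largest eigenvalue, so $m_{\tilde b}^2\le\mtwo^2-\delta$. This proves eq.~\eqref{eq:R1}. For every mixing angle, an allowed spectrum must therefore satisfy
\begin{equation}\label{eq:plane1}
\mone^2+2\mtwo^2\ \ge\ \tfrac98M_*^2+\delta,\qquad\text{and so}\qquad \mtwo^2\ge\tfrac38M_*^2 .
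\end{equation}
The excluded region is bounded by an ellipse, which expands in every direction as $\hat T_{\max}$ falls. Its limit on $\mtwo$ is weakest on the diagonal, where the Higgs argument is strongest.

Two limits of eq.~\eqref{eq:f3} are useful checks. Take $\mtwo^2\gg\delta$ at fixed $\xi=b^2/(\delta\,\mtwo^2)$. Direct integration gives
\begin{equation}\label{eq:limits}
\hat T\to\frac{K}{\mtwo^2}\times
\begin{cases}
1-\xi/2+\xi^2/10, & \text{equal soft masses},\\
1-\xi+\xi^2, & C\ll a .
\end{cases}
\end{equation}
The first line agrees with ref.~\cite{HLM}. Its minimum is $3/8$, at $\xi=5/2$, so the constant in eq.~\eqref{eq:R1} is optimal. The second line contains the blind spot, which lies at $\xi=1$ when $\delta\approx m_t^2$. There $\hat T$ is as large as it would be with no mixing at all.

\subsection{Case 2: General Mixing, Physical Masses}
\label{sec:case2}

Now let $\tilde t_L$ be a superposition of $k$ up-type eigenstates, with squared masses $\lambda_1,\dots,\lambda_k$. Mixing of $\tilde t_R$ with $\tilde c_R$~\cite{Blanke} gives $k=3$, and $k\le6$ for any MSSM soft terms. We assume nothing about the down-type squarks. They may be numerous or very heavy, and a direct use of eq.~\eqref{eq:lemma} would then be weak. The signs of the residues let us avoid this loss.

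Combine coincident poles and write
\[
f(s)=\sum_{l=1}^N\frac{\rho_l}{s+x_l},\qquad 0<x_1<\dots<x_N,\qquad\rho_l\ne0 .
\]
Down-type states contribute positive residues. Thus $\rho_l<0$ only if $x_l$ is one of the $\lambda_i$. Adopt the convention $x_{N+1}=\infty$ and $\rho_{N+1}>0$, and call pole $l$ \emph{removable} if $\rho_l$ and $\rho_{l+1}$ have the same sign.

For each removable pole, $P$ has a zero $-\nu_l$ in the interval $(-x_{l+1},-x_l)$. If $l<N$, this is because $f$ tends to infinities of opposite sign at the two ends. If $l=N$, then $f\to-\infty$ as $s\to-x_N$ from below, while $f\approx\delta_e/s^2>0$ at large negative $s$. The intervals are disjoint, so these zeros are distinct.

Since $\nu_l>x_l$, each factor $(s+\nu_l)/(s+x_l)$ in eq.~\eqref{eq:f} exceeds 1 for $s>0$. Deleting all these factors can only decrease $|f|$. The result still has the form of eq.~\eqref{eq:f}, with a monic numerator.

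Each remaining pole either has a negative residue or lies immediately below a pole with a negative residue. Assign it to that negative pole. Each $\lambda_i$ receives at most two poles, and neither exceeds $\lambda_i$. Raising them to $\lambda_i$ can again only decrease $|f|$. Finally, multiply numerator and denominator by any missing factors of $s+\lambda_i$. We obtain
\begin{equation}
|f(s)|\ \ge\ \frac{\delta\,|\tilde P(s)|}{\prod_{i=1}^k(s+\lambda_i)^2},\qquad s>0,
\end{equation}
with $\tilde P$ real and monic of degree $2k-2$. Eq.~\eqref{eq:lemma} with $N=2k$ now proves eq.~\eqref{eq:R2}.

For two stops and a completely arbitrary down-type sector, the limit is
\begin{equation}\label{eq:plane2}
\mone^2+\mtwo^2\ \ge\ \tfrac25M_*^2,\qquad\text{and so}\qquad\mtwo^2\ge\tfrac15M_*^2 .
\end{equation}
One might have expected sbottom mixing to be able to cancel the stop contribution. In fact it lowers the limit $\mtwo^2\ge\frac38M_*^2$ by only a factor $8/15$, or 27\% in mass.

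\subsection{Case 3: General Mixing, Soft Terms}
\label{sec:case3}

With flavor mixing, $\tilde t_L$ can have a tiny overlap with a very heavy state. Such a state weakens eq.~\eqref{eq:R2} but may cost little tuning. To bound the tuning we need an inequality in terms of $a$ and $b$ themselves. We assume $\delta>m_t^2/4$, since eq.~\eqref{eq:R3} is otherwise trivial. Define
\[
s_0=\frac{b^2}{\delta},\qquad u=\frac{s-s_0}{s+a},\qquad u_0=\frac{m_t^2}{4\delta},\qquad \epsilon(s)=\|R_d-R_u\| .
\]
We will show that
\begin{equation}\label{eq:pointwise}
s\,\epsilon(s)\ \ge\ \frac{\delta\,(s-s_0)}{(s+a)^2}\qquad\text{whenever } u\ge u_0 .
\end{equation}

First, $s>b$ in this range. Positivity of $L-D$ gives $a>\delta$. Then $u\ge u_0\ge1/4$ implies both $s>0$ and $3s\ge4s_0+a\ge4\sqrt{s_0a}\ge4b$.

Let $G=s+L$ and $H=G-b^2/s$. These matrices commute, and $0<H\le G$. Block inversion gives
\[
R_u^{-1}=G-B(s+C)^{-1}B^\dagger\ge H,\qquad
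R_d^{-1}=G-D-B'(s+C')^{-1}B'^\dagger\le G-D .
\]
Inversion reverses inequalities between positive definite matrices, so
\[
(G-D)^{-1}\le R_d\le R_u+\epsilon\le H^{-1}+\epsilon .
\]
Inverting once more,
\[
G-D\ \ge\ H(1+\epsilon H)^{-1}\ \ge\ H-\epsilon H^2\ \ge\ H-\epsilon G^2 .
\]
Thus $D\le b^2/s+\epsilon G^2$. Combining this with eq.~\eqref{eq:D},
\[
ee^\dagger\ \le\ 1-\eta+\frac{\epsilon\,G^2}{m_t^2},\qquad
\eta\equiv\frac{\delta}{m_t^2}\,\frac{s-s_0}{s}\in(0,1].
\]
The right side cannot vanish, so it is positive definite. For a positive definite matrix $Q$, the inequality $ee^\dagger\le Q$ is equivalent to $e^\dagger Q^{-1}e\le1$.

Suppose eq.~\eqref{eq:pointwise} fails, so that $\epsilon<m_t^2\eta/(s+a)^2$. With $Z=G/(s+a)$ we would then have
\begin{equation}\label{eq:contra}
e^\dagger\big[1+\eta(Z^2-1)\big]^{-1}e<1 .
\end{equation}
On the other hand, each eigenvalue $z$ of $Z$ satisfies the identity
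\[
\frac1{1+\eta(z^2-1)}=1-2\eta(z-1)+\frac{\eta\,(z-1)^2\,[\,2\eta(1+z)-1\,]}{1+\eta(z^2-1)} .
\]
Both $1$ and $z$ are at least $s/(s+a)$, so
\[
2\eta(1+z)\ge\frac{4\eta s}{s+a}=\frac{u}{u_0}\ge1 .
\]
The last term of the identity is therefore nonnegative. Since $e^\dagger Ze=1$, the left side of eq.~\eqref{eq:contra} is at least 1. This contradiction proves eq.~\eqref{eq:pointwise}.

Now use $\tr[(R_d-R_u)^2]\ge\epsilon^2$ in eq.~\eqref{eq:square}, together with $du=(a+s_0)\,ds/(s+a)^2$:
\[
\hat T\ \ge\ \frac{3K}{a+s_0}\int_{u_0}^1u^2\,du=\frac{(1-u_0^3)\,K}{a+b^2/\delta}.
\]
This is eq.~\eqref{eq:R3}. A heavy unmixed doublet has $\hat T\to K/a$, so the bound is optimal up to the factor $\kappa$.

We use the same leading-log tuning measure as ref.~\cite{FR} (see also ref.~\cite{KN}),
\begin{equation}
\Delta_h^{-1}=\frac{3y_t^2}{4\pi^2m_h^2}\,\big(m_{Q_3}^2+m_{U_3}^2+A_t^2\big)\log\frac{\Lambda}{m_{\rm EW}} .
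\end{equation}
With general flavor, $y_t^2A_t^2$ stands for the sum of the squared moduli of all up-type trilinear couplings, and then $X\le A_t+|\mu|\cot\beta$. We drop $|\mu|\cot\beta$, which is 20 GeV for the benchmark of ref.~\cite{FR}. Restoring it lowers the limit on $(a+A_t^2)^{1/2}$ by at most that amount.

The $\tilde t_R$ diagonal entry is positive, and the two stop $D$-terms sum to $\frac12m_Z^2\cos2\beta\le0$. Hence $m_{Q_3}^2+m_{U_3}^2\ge a-2m_t^2$. Since $\delta\le m_t^2$, eq.~\eqref{eq:R3} gives $a+X^2\ge\kappa\,\delta M_*^2/m_t^2$. Therefore
\begin{equation}\label{eq:tuning}
\Delta_h^{-1}\ \ge\ \frac{3y_t^2}{4\pi^2m_h^2}\left(\frac{\kappa\,\delta}{m_t^2}\,\frac{K}{\hat T_{\max}}-2m_t^2\right)\log\frac{\Lambda}{m_{\rm EW}} .
\end{equation}
At a fixed value of the logarithm, the minimum tuning grows as $1/\hat T_{\max}$ for every choice of squark soft terms.

\subsection{Present Data and Future Colliders}
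\label{sec:future}

We take $|\cos2\beta|=1$, the least favorable value, so that $m_t^2-\delta\approx6500$ GeV$^2$. The choice of top mass is a higher-order question, but it matters numerically. We find $K=57.3$ GeV$^2$ for $m_t=173$ GeV. For $m_t=150$ GeV, roughly the running mass at 1 TeV, we find $K=26.7$ GeV$^2$.

Present data give $M_*\lesssim170$ GeV, which adds nothing to the Higgs limit. For $m_t=173$ GeV, eq.~\eqref{eq:plane1} first excludes the point $(100,384)$ GeV at $\hat T_{\max}\approx2.3\times10^{-4}$.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|c|c|c|c|c|}
\hline
Input & $\hat T_{\max}$ & $M_*$ & $\mtwo$, eq.~\eqref{eq:plane1} & $\mtwo$, eq.~\eqref{eq:plane2} & $\Delta_h^{-1}$\\
\hline\hline
Illustrative & $10^{-4}$ & 750 (510) & 460 (310) & 330 (230) & 5 (1)\\
FCC-ee S1 & $2.58\times10^{-5}$ & 1490 (1010) & 910 (620) & 660 (450) & 23 (7)\\
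FCC-ee S3 & $1.26\times10^{-5}$ & 2130 (1450) & 1300 (890) & 950 (650) & 48 (15)\\
\hline
\end{tabular}
\caption{Lower limits implied by a null result, for $m_t=173$ GeV (150 GeV). Masses are in GeV and entries are rounded down. The last column is eq.~\eqref{eq:tuning} with $y_t=m_t/(174\ {\rm GeV})$ and $\log(\Lambda/m_{\rm EW})=3$.}
\label{tab:reach}
\end{table}

Table~\ref{tab:reach} gives the projections. For comparison, the boundary of eq.~\eqref{eq:ceiling} at $\mone=100$ GeV has $\mtwo=384$ (342) GeV and $\Delta_h^{-1}=3.7$ (2.3) in the same conventions. That point survives perfect measurements of $hgg$ and $h\gamma\gamma$. Relative to it, the FCC-ee rows raise the Case 1 mass limit by a factor of 1.8 to 3.4, and the minimum tuning by a factor of 3 to 13.

Ref.~\cite{GSV} quotes a larger reach, 1.5--2.5 TeV for the lighter stop in S1. Those numbers use the joint likelihood and assume $X_t^2=6\mone\mtwo$ with an order-one splitting. Ours hold at every mixing and splitting. The optimality results show that, for heavy stops, a limit on $\hat T$ alone cannot give better mixing-independent limits on $\mtwo$ than eqs.~\eqref{eq:plane1} and~\eqref{eq:plane2}.

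\section{Bounds on Folded Stops}
\label{sec:folded}

In Folded Supersymmetry~\cite{Folded} the top partners are triplets of a hidden $SU(3)$, and they do not affect $hgg$. Ref.~\cite{FR} projected that $h\gamma\gamma$ at a circular $e^+e^-$ collider would test a tuning of only about a factor of 5. Ref.~\cite{FRW} identified $T$ as the better probe, but left the blind spot as an exception.

Color enters our derivation only through the multiplicity 3 in eq.~\eqref{eq:square}, and hypercharge does not enter that formula. Suppose, as in ref.~\cite{FR}, that folded squarks have the Higgs and electroweak couplings of ordinary squarks. Then all three bounds, and Table~\ref{tab:reach}, apply unchanged. This includes the blind spot. If the folded squarks have no $D$-term splitting, $\delta$ is larger and the limits are stronger.

\section{Discussion}
\label{sec:discussion}

\subsection{Possible Caveats}

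The inequalities are exact statements about the one-loop squark contribution. Turning them into mass limits involves further assumptions.

First, other particles contribute to $\hat T$. Sleptons can only increase it, by eq.~\eqref{eq:square}. Other sectors, such as extra Higgs bosons, can contribute a negative amount $-\hat T_-$. In that case $\hat T_{\max}$ must be replaced by $\hat T_{\max}+\hat T_-$.

Second, our numbers assume the MSSM value of $\delta$. Singlet $F$-terms and extra $U(1)$ $D$-terms that lift the Higgs mass do not split the doublet, so they leave $\delta$ unchanged. The $D$-terms of an extra $SU(2)$, or large new down-type Yukawa couplings, can reduce it. Eqs.~\eqref{eq:R2} and~\eqref{eq:R3} then hold with any $\delta$ for which eq.~\eqref{eq:D} is true.

Third, an oblique fit neglects vertex corrections and higher-derivative terms. These can matter for light higgsinos or for a stop near the weak scale. We also have no proof beyond one loop. Two-loop QCD corrections are known~\cite{Djouadi}, and the two top masses in Table~\ref{tab:reach} indicate the sensitivity to higher orders.

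\subsection{What Is Left of the Blind Spot?}

We obtain no bound on the lighter stop alone, and none can follow from $\hat T$ and $r_G^{\tilde t}$. By eq.~\eqref{eq:limits}, a light right-handed stop in the blind spot escapes both as $\mtwo\to\infty$. The price is a large tuning, as ref.~\cite{FRW} pointed out. Eq.~\eqref{eq:tuning} shows that this price cannot be avoided: no choice of mixing angles, phases or flavor structure makes both the squark contribution to $\hat T$ and the tuning small.

\appendix

\section{$\hat T$ as the Integral of a Square}
\label{app:square}

Let $U_i$ and $V_j$ be the doublet components of the orthonormal eigenvectors of ${\cal M}_u^2$ and ${\cal M}_d^2$, with eigenvalues $\lambda_i$ and $\mu_j$. The standard one-loop result~\cite{BM,DH,HHMP} is
\begin{align}
\hat T=\frac{3G_F}{8\sqrt2\pi^2}\sum_{i,j}\Big[&|U_i^\dagger V_j|^2F(\lambda_i,\mu_j)
-\tfrac12|U_i^\dagger U_j|^2F(\lambda_i,\lambda_j)\nonumber\\
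&-\tfrac12|V_i^\dagger V_j|^2F(\mu_i,\mu_j)\Big],\label{eq:standard}
\end{align}
where
\[
F(x,y)=x+y-\frac{2xy}{x-y}\log\frac xy
=\int_0^\infty\! ds\left(\frac{x}{s+x}-\frac{y}{s+y}\right)^2
=\int_0^\infty\! ds\,s^2\left(\frac1{s+x}-\frac1{s+y}\right)^2 .
\]
Insert the last form into eq.~\eqref{eq:standard} and expand the squares. Completeness gives $\sum_iU_iU_i^\dagger=\sum_jV_jV_j^\dagger=1$. The squared terms $(s+\lambda_i)^{-2}$ therefore come with coefficient
\[
\sum_j|U_i^\dagger V_j|^2-\sum_j|U_i^\dagger U_j|^2=0,
\]
and likewise for $(s+\mu_j)^{-2}$. Since
\[
R_u=\sum_i\frac{U_iU_i^\dagger}{s+\lambda_i},\qquad R_d=\sum_j\frac{V_jV_j^\dagger}{s+\mu_j},
\]
the cross terms sum to $\tr R_u^2+\tr R_d^2-2\tr R_uR_d$. This is the equality in eq.~\eqref{eq:square}. The inequality there holds because $R_d-R_u$ is Hermitian and $f$ is one of its diagonal entries.

\section{Optimality of the General Mass Bound}
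\label{app:sharp}

Set $N=2k$, and let $P$ be the polynomial that saturates eq.~\eqref{eq:lemma} for a given $\bar x$. Its top Legendre coefficient $c_{N-1}$ is nonzero, which implies $P(-\bar x)\ne0$. Define $f$ by eq.~\eqref{eq:f}, with $\delta_e=\delta$ and poles $x_l=\bar x+lw$. Its residues are
\[
\rho_l=\frac{\delta\,P(-x_l)}{w^{N-1}\prod_{j\ne l}(j-l)} .
\]
They sum to zero, and they alternate in sign when $w/\bar x$ is small.

The sum of the positive residues diverges as $w\to0$, and is of order $\delta/\bar x$ at any small fixed $w/\bar x$. For large $\bar x/\delta$ we can therefore choose $w$ so that this sum equals 1, with $w/\bar x\to0$ as $\bar x/\delta\to\infty$.

Let ${\cal M}_d^2$ be a $k\times k$ matrix whose eigenvalues are the $x_l$ with $\rho_l>0$, and whose eigenvectors have first components $\sqrt{\rho_l}$. Build ${\cal M}_u^2$ in the same way from the magnitudes of the negative residues. These matrices describe one doublet and $k-1$ singlets of each charge. Their doublet entries differ by $\delta$, because $f\to\delta/s^2$.

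With a single doublet, eq.~\eqref{eq:square} is an equality. Hence $\overline{m^2}\,\hat T\to3K/(4k^2-1)$ as $\bar x/\delta\to\infty$. For $k=2$ the construction is an ordinary third generation with $m_b|X_b|\approx m_t|X_t|$. Optimality is meant among positive mass matrices. Further requirements, such as vacuum stability, could strengthen the limit.

\end{document}
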